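# Computability of étale cohomology modulo $n$, by rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Madore and Orgogozo that the étale cohomology of a scheme of finite type over an algebraically closed field, with finite constant coefficients prime to the characteristic, is computable. Rigidity provides covers that kill higher cohomology for a checkable reason: a path of commuting matrices. Finitely many such covers reduce the cohomology to that of finite semisimplicial sets. The only effective algebraic geometry needed is quantifier elimination.

**Contents.** Introduction. 1. Contractions modulo $n$. 2. Certified covers. 3. Descent. 4. Functoriality and structure of the algorithm. 5. Complements.

## Introduction

This note gives a new proof of [Madore and Orgogozo 2015, théorème 0.1], including the extensions to coefficients $\mathbb Z/\ell^r\mathbb Z$ and to diagrams made in 0.6 and 9.1.3 of that paper. We cite it as [MO].

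**0.1. Theorem.** *There is an algorithm which, given an integer $i\ge0$, an integer $n\ge1$ invertible in an algebraically closed field $k$, and a finite diagram of $k$-schemes of finite type, computes the diagram of finite groups obtained by applying $\mathrm H^i_{\text{ét}}(-,\mathbb Z/n\mathbb Z)$.*

*In particular, for a prime $\ell\ne\operatorname{char}k$ and a morphism $Y\to X$, it computes the dimensions of $\mathrm H^i(X,\mathbb F_\ell)$ and $\mathrm H^i(Y,\mathbb F_\ell)$ and the matrix of the map between them in suitable bases.*

The schemes need not be smooth, proper or separated. A finite diagram is a finite directed graph labelled by schemes and morphisms. The model of computation is specified in **0.5**.

The case of characteristic zero is treated topologically in [Simpson 2008] and [Poonen, Testa and van Luijk 2015, § 7.2]. For curves there are algorithms with complexity bounds ([Jin 2017], [Levrat 2023]). For smooth schemes, [Levrat 2022] shows that the algorithm of [MO] is primitive recursive. We know of no proof of the general case other than that of [MO].

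**0.2.** Étale cohomology is a colimit of finite Čech groups, indexed by hypercovers. The difficulty is to know when all classes, and all relations between them, have appeared. In [MO] this is settled by constructing pro-$\ell$ $K(\pi,1)$ neighbourhoods, computing finite quotients of their fundamental groups, and controlling the stabilization of the cohomology of these quotients through an effective Artin–Rees lemma and two spectral sequences.

**0.3. Strategy.** Call a morphism *null* if it induces zero on cohomology in all positive degrees. A morphism that is homotopic modulo $n$ to a constant is null, and such a homotopy can be checked on its equations (§ 1). Every variety has a cover with such a homotopy on each component, so one can be found by search (§ 2). After $i$ successive null refinements of a hypercover, all classes of degree $i$ have appeared, as have all relations among the original cocycles (§ 3). The theorem follows (§ 4).

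Like [MO], we use alterations, cohomological descent and unbounded search. We use no fundamental groups, gerbes, group cohomology, elementary fibrations or induction on dimension. Nor do we need algorithms for $\mathrm H^1$, normalization or primary decomposition.

**0.4. Remarks on sources.** Proposition **2.1** is a form of the rigidity theorem of [Suslin 1983], [Gillet and Thomason 1984], [Gabber 1992] and [Suslin and Voevodsky 1996]. We prove it in full, but the method (relative Picard group, Kummer sequence, proper base change) belongs to that tradition. See also [Ananyevskiy and Druzhinin 2018] and [Druzhinin 2018] for explicit homotopies of this kind. Commuting matrices serve as correspondences in [Grayson 1995].

The nilpotence argument in **3.4** is the classical "ghost lemma" (cf. [Kelly 1965]). Covers that kill cohomology, and their iteration, also occur in [MO, § 11.4], where they are found *by means of* Theorem **0.1**; compare also [MO, 8.3.3]. The point of this note is that rigidity lets one recognize such covers before any cohomology has been computed.

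**0.5. Remarks on the model of computation.** As in [MO, 16.2], a scheme is given by finitely many affine charts and gluing maps, and a morphism by formulas on principal open subsets of the charts. The input thus consists of a discrete *shape*, which includes $i$ and $n$, and a finite list $\mathbf a$ of coefficients in $k$.

Our algorithm is independent of $k$. Its only use of the field is to test whether polynomials with integer coefficients vanish at $\mathbf a$. The theorem therefore holds in both senses of [MO, 0.11]: over computable fields, and in the "universal" model over arbitrary algebraically closed fields. We claim no bound on the running time.

**0.6. Conventions and quoted results.** Put $\Lambda=\mathbb Z/n\mathbb Z$ and $\mathrm H^q(X)=\mathrm H^q_{\text{ét}}(X,\Lambda)$. A *variety* is a reduced locally closed subscheme of an affine space over $k$. A finite disjoint union of varieties is made into a variety by appending coordinates equal to $0$ or $1$.

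A *cover* is a morphism that is a covering for the h-topology. Proper surjections and étale surjections between $k$-schemes of finite type are covers, and covers are stable under composition and base change.

Besides textbook algebraic geometry, we use the following results.

- **(A)** *Quantifier elimination.* From a first-order formula in the language of rings one can compute a quantifier-free formula equivalent to it in all algebraically closed fields. (See [Marker 2002, Theorem 3.2.2]; effectivity follows by enumerating proofs.)
- **(B)** *Alterations.* Every integral variety is the image of a proper morphism from a smooth quasi-projective $k$-scheme ([de Jong 1996, 4.1]).
- **(C)** *Homotopy invariance.* The map $\mathrm H^q(S)\to\mathrm H^q(S\times\mathbb A^1)$ is bijective ([SGA 4, XV.2.2]).
- **(D)** *Proper base change.* For $f$ proper and $\mathscr F$ torsion, the geometric stalks of $\mathrm R^qf_*\mathscr F$ are the cohomology groups of the geometric fibres ([SGA 4, XII, § 5]).
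- **(E)** *Comparison.* The h-cohomology of the constant sheaf $\Lambda$ is naturally its étale cohomology ([Stacks, Étale Cohomology, "Comparing h and étale topologies"]; cf. [Suslin and Voevodsky 1996, § 10]).

## 1. Contractions modulo $n$

**1.1.** Let $A=(A_1,\dots,A_m)$ be commuting $N\times N$ matrices over $k$. Their *spectrum* is the zero-cycle on $\mathbb A^m$
$$\operatorname{sp}A=\sum_{x\in k^m}m_x(A)\,[x],\qquad m_x(A)=\dim\bigcap_j\operatorname{Ker}(A_j-x_j)^N .$$
Let $S$ and $T\subseteq\mathbb A^m$ be varieties. A *matrix map* from $S$ to $T$ is an $m$-tuple $A$ of commuting square matrices over $\mathscr O(S)$ such that $\operatorname{sp}A(s)$ is supported in $T$ for all $s\in S(k)$. Matrix maps of size $1$ are ordinary morphisms.

**1.2. Definition.** A **contraction** of a morphism of varieties $e:U\to T$ consists of a point $c\in T(k)$ and a matrix map $A$ from $U\times\mathbb A^1$ to $T$ such that, for all $u\in U(k)$,
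$$\operatorname{sp}A(u,1)-\operatorname{sp}A(u,0)\equiv[e(u)]-[c]\pmod n .$$

**1.3. Example.** The map $u\mapsto u^n$ on $\mathbb G_m$ is contracted, with $c=1$, by the companion matrix $A(u,\lambda)$ of the polynomial in $z$
$$\lambda(z-u^n)(z-1)^n+(1-\lambda)(z-1)(z-u)^n .$$
Its constant term is $(-1)^{n+1}u^n$, so its roots stay in $\mathbb G_m$.

**1.4. Proposition.** *A morphism that has a contraction is null.*

*Proof.* We first let matrix maps act on cohomology. A matrix map $A$ of size $N$ from $S$ to $T$ makes $\mathscr O_S^N$ a coherent sheaf on $S\times\mathbb A^m$. Its support lies in $S\times T$ and is finite over $S$, by Cayley–Hamilton. Let $W\subseteq S\times T$ be any closed subvariety that is finite over $S$ and contains this support, and let $\rho:W\to S$ be the projection.

Let $S'\to S$ be étale and let $\phi:W\times_SS'\to\Lambda$ be locally constant. The level sets of $\phi$ split the coherent sheaf, so $\mathscr O_{S'}^N=\bigoplus_{v\in\Lambda}\mathscr E_v$ with each $\mathscr E_v$ locally free. The function $\operatorname{tr}_A\phi=\sum_v v\cdot\operatorname{rk}\mathscr E_v$ is locally constant on $S'$, and
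$$(\operatorname{tr}_A\phi)(s)=\sum_x m_x(A(s))\,\phi(s,x)\qquad(s\in S'(k)).\tag{1}$$
This defines a morphism of étale sheaves $\operatorname{tr}_A:\rho_*\Lambda\to\Lambda$. As $\rho$ is finite, we obtain
$$A^*:\ \mathrm H^q(T)\to\mathrm H^q(W)=\mathrm H^q(S,\rho_*\Lambda)\xrightarrow{\operatorname{tr}_A}\mathrm H^q(S).$$
By (1), this map does not change when $W$ is enlarged, commutes with pullback in $S$, and is the usual pullback when $N=1$.

Now let $(c,A)$ be a contraction of $e$. Use a single $W$ for the four matrix maps $A(-,1)$, $A(-,0)$, $e$ and $c$ from $U$ to $T$. Formula (1) and the congruence in **1.2** give a linear relation between their traces, whence
$$A(-,1)^*-A(-,0)^*=e^*-c^* .$$
By (C), the sections $0$ and $1$ of $U\times\mathbb A^1\to U$ induce the same map on cohomology, so the left side is zero. For $q>0$ the map $c^*$ factors through $\mathrm H^q(\operatorname{Spec}k)=0$. ☐

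## 2. Certified covers

The results of this section are existence statements. The algorithm does not carry out their proofs.

**2.1. Proposition** (rigidity). *Let $h:P\to T$ be a morphism of varieties with $P$ smooth, and let $c\in P(k)$. There is an affine étale neighbourhood $e:U\to P$ of $c$ such that $he$ has a contraction.*

*Proof. Step 1: a curve joining $e(u)$ to $c$.* We may assume that $P$ is affine and connected, of dimension $d$. A general linear projection of a closed affine embedding, followed by a translation, gives a finite morphism $\pi:P\to\mathbb A^d$ that is étale at $c$, with $\pi(c)=0$. It is flat, because both varieties are smooth of dimension $d$.

To begin with, let $e:U\to P$ be an affine open neighbourhood of $c$ on which $\pi$ is étale. Form the fibre product
$$C=\{(u,t,x)\in U\times\mathbb A^1\times P:\ \pi(x)=t\,\pi(e(u))\}.$$
It is finite and flat over $U\times\mathbb A^1$. Over $U$ it has the two sections
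$$\sigma_0(u)=(u,0,c),\qquad\sigma_1(u)=(u,1,e(u)).$$
Both lie in the étale locus of $C\to U\times\mathbb A^1$. For $\delta=0,1$, the image $D_\delta$ of $\sigma_\delta$ is therefore open and closed in the subscheme $\{t=\delta\}$. It is a Cartier divisor, with equation $t-\delta$ near its support.

By Zariski's main theorem, $C$ is dense and open in a finite $U\times\mathbb P^1$-scheme $\overline C$. Being finite over $U\times\mathbb A^1$, it is the whole inverse image of $U\times\mathbb A^1$. Write $j:C\to\overline C$ for the inclusion and $\iota:B\to\overline C$ for the inverse image of $U\times\{\infty\}$. The $D_\delta$ are Cartier divisors on $\overline C$ disjoint from $B$. Let $s_\delta$ be the canonical section of $\mathscr O(D_\delta)$.

*Step 2: division by $n$.* Let $\mathscr G=\operatorname{Ker}(\mathbb G_m\to\iota_*\mathbb G_m)$, an étale sheaf on $\overline C$. The group $\operatorname{Pic}(\overline C,B)=\mathrm H^1(\overline C,\mathscr G)$ classifies line bundles with a trivialization on $B$. By Hensel's lemma, the $n$-th power map on $\mathscr G$ is surjective with kernel $j_!\mu_n$. This gives an injection, functorial in the pair,
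$$\operatorname{Pic}(\overline C,B)/n\hookrightarrow\mathrm H^2(\overline C,j_!\mu_n).$$
Let $\xi$ be the image of $\mathscr O(D_1-D_0)$, trivialized on $B$ by $s_1/s_0$.

We claim that $\xi$ vanishes on the fibre $\overline C_c$ over $u=c$. Since $\pi(c)=0$, we have $(C_c)_{\rm red}=\mathbb A^1\times\Sigma$, where $\Sigma$ is the finite set $\pi^{-1}(0)$. This identification extends to a finite $\mathbb P^1$-morphism $\nu:\mathbb P^1\times\Sigma\to\overline C_c$. On $\overline C_c$ the map $j_!\mu_n\to\nu_*\nu^*j_!\mu_n$ is bijective on stalks, so $\nu^*$ is bijective on $\mathrm H^2(-,j_!\mu_n)$.

The pullback of $D_1-D_0$ by $\nu$ is the divisor of the rational function equal to $(t-1)/t$ on $\mathbb P^1\times\{c\}$ and to $1$ on the other components. This function takes the value $1$ on $\{\infty\}\times\Sigma$. The pulled-back class in the relative Picard group is therefore trivial, which proves the claim.

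By (D), $\xi$ vanishes over an affine étale neighbourhood of $c$ in $U$. Replace $U$ by this neighbourhood and pull everything back. We obtain a line bundle $\mathscr M$ on $\overline C$, a trivializing section $\tau$ of $\mathscr M|_B$, and an isomorphism
$$\mathscr O(D_1)\simeq\mathscr O(D_0)\otimes\mathscr M^{\otimes n}$$
under which $s_1=s_0\tau^n$ on $B$.

*Step 3: a pencil.* The pullback $\mathscr O(1)$ of $\mathscr O_{\mathbb P^1}(1)$ is ample on $\overline C$. It has a section $\theta$ vanishing only where $t=0$. As $U$ is affine, Serre's vanishing theorem shows that for large $r$ the section $\tau\theta^r$ on $B$ lifts to a section $w$ of $\mathscr M(r)$. Then $s_1\theta^{rn}$ and $s_0w^n$ are sections of the same line bundle. On $B$ they agree and vanish nowhere. With a new coordinate $\lambda$, define $Z\subseteq\overline C\times\mathbb A^1_\lambda$ by
$$\lambda\,s_1\theta^{rn}+(1-\lambda)\,s_0w^n=0 .$$

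The scheme $Z$ is proper over $U\times\mathbb A^1_\lambda$. It misses $B\times\mathbb A^1_\lambda$, so it is also affine, and hence finite over $U\times\mathbb A^1_\lambda$. The fibres of the flat morphism $C\times\mathbb A^1_\lambda\to U\times\mathbb A^1_\lambda$ are finite and flat over an affine line, so they have no closed associated points. The equation of $Z$ has finitely many zeros on each fibre, and is therefore a non-zero-divisor there. It follows that $Z$ is flat over $U\times\mathbb A^1_\lambda$ ([EGA IV, 11.3.8]).

On a curve, the lengths of zero schemes add under products of non-zero-divisors. Hence, for $u\in U(k)$ and $\delta=0,1$, the cycle of the fibre of $Z$ satisfies
$$[Z_{u,\delta}]\equiv[\sigma_\delta(u)]\pmod n.\tag{2}$$

*Step 4: the matrices.* The $\mathscr O(U)[\lambda]$-module $\mathscr O(Z)$ is finitely generated and projective. The coordinates of $Z\to P\to T\subseteq\mathbb A^m$ act on it by commuting endomorphisms. Their spectrum at $(u,\lambda)$ is the image in $T$ of $[Z_{u,\lambda}]$.

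Add a projective module so that the sum is free of finite rank, and let the coordinates act on the new summand by their values at $h(c)$. This adds the same multiple of $[h(c)]$ to the spectra at $(u,0)$ and $(u,1)$. By (2), the resulting matrices and the point $h(c)$ form a contraction of $he$. ☐

**2.2. Definition.** A **certificate** for a variety $T\subseteq\mathbb A^m$ consists of the following data, each given by finitely many polynomials.

- **(i)** A closed subset $P\subseteq T\times\mathbb P^r$ that projects onto $T$. We give it the reduced structure and write $P_0,\dots,P_r\subseteq\mathbb A^{m+r}$ for its standard charts.
- **(ii)** Finitely many non-empty varieties $U_a$ whose images cover $P$. Each is cut out in some $P_j\times\mathbb A^s$ by $s$ equations whose Jacobian determinant in the last $s$ variables vanishes nowhere on $U_a$.
- **(iii)** For each $a$, a surjective morphism $\{F=0,\ G\ne0\}\to U_a$, where $F$ and $G$ are polynomials, $F$ is irreducible, and the coordinates of the morphism are polynomials divided by powers of $G$.
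- **(iv)** For each $a$, a contraction of $U_a\to T$ whose matrices have polynomial entries.

We then call $\coprod_aU_a\to T$ a **certified cover**. It is a cover by (i) and (ii). The $U_a$ are the connected components of its source, by (iii). It is null by (iv) and **1.4**.

**2.3. Corollary.** *Every variety has a certificate.*

*Proof.* Apply (B) to the irreducible components of $T$. This gives a proper surjection $P\to T$ with $P$ smooth and quasi-projective, hence closed in some $T\times\mathbb P^r$. For each $j$ and each $c\in P_j(k)$, choose $U\to P_j$ by **2.1**.

The smooth variety $U$ is locally standard étale over an affine space ([Stacks, 00UE]). After shrinking $U$ around its marked point, we may thus assume that it is connected and isomorphic to some $\{F=0,\ G\neq0\}$. As $U$ is then irreducible, we may replace $F$ by one of its irreducible factors. This gives (iii).

Since $U$ is affine and étale over the closure of $P_j$ in $\mathbb A^{m+r}$, it has a presentation over that closure with $s$ variables, $s$ equations and invertible Jacobian ([Stacks, 00U9]). This is a presentation as in (ii). It makes $U$ closed in an affine space, so the entries of the contraction are polynomials. Finally, finitely many of the open images of these $U$ cover $P$. ☐

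**2.4. Lemma.** *Fix the discrete data of a certificate: the numbers of variables and polynomials, their degrees, the chart indices and the sizes of the matrices. From a first-order formula defining $T(k)$, one can compute a first-order formula in the coefficients saying that they form a certificate for $T$.*

*Proof.* Surjectivity, non-emptiness and non-vanishing can be tested on $k$-points. So can commutation of matrices, since varieties are reduced. A polynomial of given degree is irreducible if it is non-constant and is not a product of two polynomials of smaller degree. The multiplicities $m_x$ of **1.1** lie between $0$ and $N$, and each value is expressed by the vanishing and non-vanishing of minors. Hence the support condition of **1.1** and the congruence of **1.2**, stated at every $x\in k^m$, are first-order as well. ☐

## 3. Descent

**3.1. Hypercovers.** We use semisimplicial schemes, which have faces $d_a$ but no degeneracies. Let $X_\bullet$ be one, of finite type in each degree and augmented to $X_{-1}=X$. Put $M_0X_\bullet=X$ and, for $p\ge1$,
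$$M_pX_\bullet=\{(x_0,\dots,x_p)\in (X_{p-1})^{p+1}:\ d_ax_b=d_{b-1}x_a\text{ for }a<b\}.$$
This depends only on the terms of degree less than $p$. We call $X_\bullet$ a *hypercover* of $X$ if every $(d_0,\dots,d_p):X_p\to M_pX_\bullet$ is a cover.

Write $\check C(X_\bullet)$ for the complex of the groups $\Lambda^{\pi_0(X_p)}$, $p\ge0$, with the alternating sum of faces as differential. Write $\check{\mathrm H}^i(X_\bullet)$ for its cohomology.

**3.2. Lemma.** *For a hypercover, the complex of free abelian h-sheaves $\cdots\to\mathbb Z[X_1]\to\mathbb Z[X_0]\to\mathbb Z[X]\to0$ is exact.*

*Proof.* Sheafification is exact. So it suffices to show, for any $k$-scheme $S$, that a cycle $z$ of the augmented complex $\mathbb Z[X_\bullet(S)]$ becomes a boundary over a cover of $S$.

Consider the finitely many simplices in $z$ and their iterated faces. By induction on the degree $p\geq-1$, and passing to a further cover each time, choose for each such $x$ a simplex $\kappa x$ of degree $p+1$ with faces
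$$(x,\ \kappa d_0x,\ \dots,\ \kappa d_px).$$
This is possible because the tuple lies in $M_{p+1}X_\bullet$, by the previous choices and the face identities. Then $\partial\kappa x+\kappa\partial x=x$, so $z=\partial\kappa z$. ☐

**3.3.** Fix an injective resolution $\Lambda\to\mathscr I^\bullet$ on the h-site of $k$. By **3.2**, the map $\mathscr I^\bullet(X)\to\operatorname{Tot}\mathscr I^\bullet(X_\bullet)$ is a quasi-isomorphism. By (E), both complexes compute $\mathrm H^*(X)$. The second contains $\check C(X_\bullet)$ as a subcomplex; let $Q(X_\bullet)$ be the quotient. We get an exact sequence
$$\mathrm H^{i-1}(Q(X_\bullet))\to\check{\mathrm H}^i(X_\bullet)\xrightarrow{\ \varepsilon\ }\mathrm H^i(X)\to\mathrm H^i(Q(X_\bullet)),\tag{3}$$
functorial in the augmented scheme $X_\bullet\to X$.

Fix $i$. A **tower** over $X$ is a sequence $X^i_\bullet\to\cdots\to X^0_\bullet$ of hypercovers of $X$ in which every morphism $X^{r+1}_p\to X^r_p$, $p\ge0$, is null.

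**3.4. Proposition.** *For every tower over $X$:*

- **(i)** *the map $\varepsilon:\check{\mathrm H}^i(X^i_\bullet)\to\mathrm H^i(X)$ is surjective;*
- **(ii)** *an element of $\check{\mathrm H}^i(X^0_\bullet)$ vanishes in $\mathrm H^i(X)$ if and only if it vanishes in $\check{\mathrm H}^i(X^i_\bullet)$.*

*Proof.* Filter $Q(X_\bullet)$ by the simplicial degree $p$. Its $p$-th column has cohomology $\mathrm H^q(X_p)$ in degree $q>0$, and zero in degree $0$. Hence $\mathrm H^m(Q(X_\bullet))$ has a functorial filtration $F^0\supseteq\cdots\supseteq F^m=0$, in which $F^p/F^{p+1}$ is a subquotient of $\mathrm H^{m-p}(X_p)$ for $0\le p<m$.

Each step of the tower induces zero on these subquotients, so it sends $F^p$ into $F^{p+1}$. Thus $\mathrm H^m(Q(X^0_\bullet))\to\mathrm H^m(Q(X^i_\bullet))$ is zero for $m\le i$.

Now compare the sequences (3) for $X^0_\bullet$ and $X^i_\bullet$. The case $m=i$ shows that $\mathrm H^i(X)\to\mathrm H^i(Q(X^i_\bullet))$ is zero, which is (i). The case $m=i-1$ gives the direct implication of (ii). The converse is the functoriality of $\varepsilon$. ☐

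## 4. Functoriality and structure of the algorithm

**4.1. Construction of towers.** Let $Y$ be a scheme of the input, and $V_Y$ the disjoint union of its reduced charts. Suppose given a finite, possibly empty, family of morphisms $f_\alpha:Y\to Z^\alpha$, together with hypercovers $Z^\alpha_\bullet$ whose terms are varieties. We construct a hypercover $Y_\bullet$ and morphisms $Y_\bullet\to Z^\alpha_\bullet$ over the $f_\alpha$ that are null in every degree $p\geq0$.

Suppose this has been done in degrees less than $p$. Let $L_p$ be the reduced scheme of tuples $(y,(z_\alpha))$, with $y\in M_pY_\bullet$ and $z_\alpha\in Z^\alpha_p$, such that $y$ and $z_\alpha$ have the same image in $M_pZ^\alpha_\bullet$ for all $\alpha$. When $p=0$, take $y\in V_Y$ instead of $y\in Y$.

Diagonals are immersions, so $L_p$ is a variety. The map $L_p\to M_pY_\bullet$ is a cover, being the reduction of a fibre product of covers. Using **2.3**, choose a certified cover
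$$Y_p\to L_p .$$
The projections define the faces of $Y_p$ and the morphisms $Y_p\to Z^\alpha_p$. These last are null because $Y_p\to L_p$ is. This completes the induction.

Applying the construction $i$ more times, each time to $\mathrm{id}_Y$ and the hypercover just obtained, we extend $Y_\bullet$ to a tower with bottom $Y^0_\bullet=Y_\bullet$.

**4.2. Generators and relations.** Add an identity arrow at each vertex of the input diagram.

For each vertex $X$, construct a tower, starting from the empty family, and put $E_X=\check{\mathrm H}^i(X^i_\bullet)$. By **3.4** (i), the map $\varepsilon:E_X\to\mathrm H^i(X)$ is surjective.

For each arrow $f:Y\to X$, construct a further tower over $Y$ whose bottom maps to $X^i_\bullet$ over $f$ and to $Y^i_\bullet$ over $\mathrm{id}_Y$. Let $E_f$ be the group $\check{\mathrm H}^i$ of its top. It receives maps $a_f:E_X\to E_f$ and $b_f:E_Y\to E_f$. For $x\in E_X$ and $y\in E_Y$, apply **3.4** (ii) to the difference of their pullbacks to the bottom of this tower. This gives
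$$f^*\varepsilon(x)=\varepsilon(y)\iff a_f(x)=b_f(y).\tag{4}$$
Taking $f=\mathrm{id}_X$ and $y=0$, we find
$$\mathrm H^i(X)=E_X/\operatorname{Ker}a_{\mathrm{id}_X}.$$
In these presentations, (4) determines every map $f^*$.

The finite groups $E_X,E_f$ and the maps $a_f,b_f$ depend only on the following *tables*: the sets of connected components of the terms of degree at most $i+1$, and the maps between them induced by the faces and the morphisms of hypercovers. **The required diagram of groups can therefore be computed from the tables.**

**4.3. Proof of Theorem 0.1.** Call a *witness* the finite list of certificates chosen in **4.2** in degrees at most $i+1$. Its *format* consists of the discrete data of these certificates (**2.4**) and the tables, with components named by the indices $a$ of **2.2**. Witnesses exist by **2.3**. By **2.3** again, any witness can be continued to all degrees. So the tables of any witness give the correct answer.

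For a given shape of input and a given format, the assertion "there is a witness of this format" is a first-order formula in $\mathbf a$ that can be written down effectively. We check this in four steps.

1. The gluing data give formulas saying that two points of $V_X$ have the same image in $X$. The data of an arrow $f$ give a formula saying that $f$ sends the image of a point of $V_Y$ to the image of a point of $V_X$.
2. On each component, the faces, the morphisms of hypercovers and the maps $Y_0\to V_Y$ are coordinate projections. Each $L_p(k)$ is therefore defined by an explicit formula in $\mathbf a$ and the coefficients of the earlier certificates.
3. By **2.4**, the validity of the next certificate is a first-order condition. So is each entry of a table, which says that a projection sends one $U_a$ into another.
4. Take the conjunction of these conditions, and quantify existentially over the coefficients of all the certificates.

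The algorithm is now the following. Enumerate the possible formats. For the $j$-th one, use (A) to turn the above assertion into a quantifier-free formula $\varphi_j$, and evaluate $\varphi_j(\mathbf a)$. At the first $j$ for which it is true, output the diagram computed from the tables of that format by **4.2**.

The search stops because a witness exists, and the output is correct by (4). ☐

## 5. Complements

The stratifications of [MO, 0.7] follow directly.

**5.1. Corollary.** *Let $S$ be an affine scheme of finite type over $\mathbb Z[1/n]$, or over a computable algebraically closed field in which $n$ is invertible. Given $i$ and a finite diagram of $S$-schemes of finite type, one can compute a finite partition of $S$ into constructible subsets and, for each subset, a diagram of finite groups isomorphic to the $\mathrm H^i$ of every geometric fibre over it.*

*Proof.* All fibres are presented with the same shape, and $\mathbf a$ is a list of functions on $S$. Each $\varphi_j(\mathbf a)$ defines a constructible subset $S_j$, over which the $j$-th format gives the answer. The $S_j$ cover $S$, so finitely many do, by compactness of the constructible topology.

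By (A), one can decide whether $S_1\cup\dots\cup S_N=S$. (Over $\mathbb Z[1/n]$, the resulting quantifier-free sentence is a Boolean combination of conditions on the characteristic.) Find such an $N$, and take the subsets $S_j\smallsetminus\bigcup_{j'<j}S_{j'}$ for $j\le N$. ☐

**5.2. Cocycles.** Over a computable field, the certificates themselves can be found by enumerating their coefficients and using **2.4** and (A). Every class in $\mathrm H^i(X)$ then comes with an explicit cocycle on $X^i_\bullet$.

Conversely, as in [MO, 0.4], one can identify the class of a cocycle given on any other explicit hypercover $X'_\bullet$. Apply **4.1** to $X'_\bullet$ and $X^i_\bullet$, replacing each $L_p$ by the disjoint union of its affine charts if necessary, and compare cocycles by **3.4** (ii).

## Bibliography

### Abbreviations

**[EGA IV]** A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 20, 24, 28, 32 (1964–1967).

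**[MO]** D. A. Madore and F. Orgogozo, "Calculabilité de la cohomologie étale modulo $\ell$", *Algebra & Number Theory* 9 (2015), 1647–1739. Numbering follows the three-part version of arXiv:1304.5376.

**[SGA 4]** M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 270, 305.

**[Stacks]** The Stacks Project Authors, *The Stacks Project*.
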